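# A short proof of uniform balance for optimal quadratic matching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jin (2026) proved that, in dimension $d\le 3$, optimal one-to-one matching with a quadratic cost balances all smooth functions of the covariates simultaneously, up to an error $o_P(n^{-1/2})$. We give a short proof of the full theorem, including estimated metrics and approximate optimizers. If the displacements of the matched pairs failed to cancel, a small translation of the treated points would lower the optimal cost. But such a translation barely changes the law of a sample point, and the cost is concentrated. The only quoted tool is the bounded differences inequality. The proof also gives an explicit uniform rate in every dimension.

## 1. Results

### Setting

Let $U_i=(X_i,Z_i)$, $1\le i\le n$, be i.i.d. Here $X_i\in\Omega=[0,1]^d$ has density $f$, $Z_i\in\{0,1\}$, and $e(x)=\mathbb P(Z_i=1\mid X_i=x)$. Unit $i$ is *treated* if $Z_i=1$ and is a *control* otherwise. Let $T$ be the set of treated units and $n_1=|T|$. We assume the following throughout.

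**Assumption A.** There are constants $f_0>0$ and $\eta\in(0,\frac12)$ such that $f\ge f_0$ and $e\le\frac12-\eta$ on $\Omega$. The function $q=fe$ is Lipschitz on $\Omega$ and is not identically zero.

A *matching* is an injection $\sigma$ from $T$ to the controls. For a matrix $A$ and a function $g$, define the displacements, the cost and the imbalance of $\sigma$ by

$$
D_i=X_i-X_{\sigma(i)},\qquad
c_A(\sigma)=\sum_{i\in T}D_i^\top AD_i,\qquad
B_\sigma(g)=\frac1{n_1}\sum_{i\in T}\big(g(X_i)-g(X_{\sigma(i)})\big).
$$

Let $\mathcal F_L$ be the class of $C^2$ functions on $\Omega$ whose values and partial derivatives of orders one and two are bounded by $L$ in absolute value.

Fix a symmetric positive definite matrix $A$. Let $\hat A$ be a data-dependent symmetric matrix with $\|\hat A-A\|_{\rm op}=O_P(n^{-1/2})$. On the event $\{2\le n_1\le n/2\}$, let $\hat\sigma$ be any measurable choice of matching, with optimization gap

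$$
\xi_n=\frac1{2n_1}\Big(c_{\hat A}(\hat\sigma)-\min_\sigma c_{\hat A}(\sigma)\Big).
$$

This event has probability tending to one, because $n_1/n\to\int q\in(0,\frac12)$. Off it, the gap and the imbalance are set to zero.

**Theorem 1 (uniform balance; Jin [6, Section 2.1]).** *If $d\le3$ and $\xi_n=o_P(1/n)$, then for every fixed $L>0$,*

$$
\sqrt n\,\sup_{g\in\mathcal F_L}|B_{\hat\sigma}(g)|=o_P(1).
$$

Jin assumes that $f$ and $e$ are both $C^1$ and bounded away from zero, and that $e\le \frac12-\eta$. These conditions imply Assumption A, so Theorem 1 contains the full statement in [6].

### Previous work

Earlier inference results for matching without replacement [1, 2] require the average distance within pairs to be $o_P(n_1^{-1/2})$. With comparable group sizes, this fails for $d\ge2$. Guo and Rothenhäusler [5] treated the unsquared Mahalanobis cost for $d=1$ and conjectured an extension to $d\le3$.

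Jin [6] proved Theorem 1 for the quadratic cost, and I know of no other proof. For a *fixed* $g$ and an exact optimizer, [6] also gives the rate $n^{-1/4-1/d}(\log n)^{1/2+1/d}$ when $d\le 3$. For each $d\ge4$, it gives an example whose imbalance is at least a constant times $n^{-2/d}$ with probability bounded away from zero [6, Appendix C].

### What is new

The main contribution is a simpler proof of Theorem 1. The proof in [6, Appendices A and B] studies a family of objectives tilted by each test function $g$. We apply one fixed objective to finitely many translated samples, and $g$ enters only in a final deterministic step.

| Task | Proof in [6] | This proof |
|---|---|---|
| Control the mean | Uniqueness of optimizers, differentiation in the tilt and in the data, integration by parts | A total variation bound for a translated density |
| Control fluctuations | Efron–Stein for tilted optima, and a second stability theorem for the set of selected controls | One functional with bounded differences by construction |
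| Make the bound uniform in $g$ | Sub-Gaussian increments, metric entropy of $\mathcal F_L$, the entropy integral | A deterministic dyadic expansion of $\nabla g$ |
| Allow random group sizes | Conditioning and a separate transfer argument | No separate step |

The same estimate gives a uniform rate, which [6] does not provide.

**Theorem 2 (uniform rate).** *If $\xi_n=0$, then for every fixed $d\geq 1$ and $L>0$,*

$$
\sup_{g\in\mathcal F_L}|B_{\hat\sigma}(g)|=
\begin{cases}
O_P\big(n^{-1/4-1/d}(\log n)^{1/2+1/d}\big), & d\le3,\\[2pt]
O_P\big(n^{-2/d}(\log n)^{2+2/d}\big), & d\ge4.
\end{cases}
$$

Thus for $d\le3$, Jin's rate for one function holds uniformly over $\mathcal F_L$. For $d\ge4$, Jin's example shows that the bound is optimal up to the logarithmic factor.

### Credit for ideas

From [6] we keep the Taylor expansion, the local surplus of controls, the short augmenting path, and the idea of reading the imbalance off a perturbed optimal value. Talagrand [7] used expansion and truncation to prove concentration in the random assignment problem. A penalty for unmatched vertices appears, for example, in Wästlund [8]. The dyadic expansion is the dual form of a standard bound on Wasserstein distances; see Weed and Bach [9]. Everything we need from these sources is proved below.

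### The one quoted result

The bounded differences inequality [3; 4, Theorem 6.2] says the following. Let $Y$ be a measurable function of $n$ independent random variables, and suppose that changing one variable changes $Y$ by at most $b$. Then

$$
\mathbb P(|Y-\mathbb EY|>s)\le2e^{-2s^2/(nb^2)}\qquad(s>0).
$$

For $N$ such functions $Y_1,\dots,Y_N$, it follows that

$$
\mathbb E\max_{j\le N}|Y_j-\mathbb EY_j|\le 2b\sqrt{n\log(2N)}.\tag{1}
$$

Indeed, by a union bound, the maximum exceeds $b\sqrt{n\log(2N)/2}+s$ with probability at most $e^{-2s^2/(nb^2)}$. Integrating over $s>0$ gives (1).

## 2. Four lemmas

Throughout, $n$ is large. The letter $C$ denotes constants depending only on $d$, $A$, $f_0$, $\eta$ and $q$.

Let $\mathcal P_k$, $k\ge0$, be the nested partitions of $\Omega$ into $2^{kd}$ dyadic cubes of side $2^{-k}$. Let $K$ be the largest integer such that $r=2^{-K}$ satisfies $f_0\eta^2nr^d\ge32\log n$. Then

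$$
r\asymp(\log n/n)^{1/d},\qquad r^{-d}\le n,\qquad K\le\log_2 n.
$$

Call the cubes of $\mathcal P_K$ *cells*. Put

$$
\rho=1+2\eta,\qquad \kappa=d\,\|A\|_{\rm op},\qquad
h=\kappa r^2(2+\log_\rho n)\asymp n^{-2/d}(\log n)^{1+2/d}.
$$

A pair of points $x,y$ in the same cell has cost $(x-y)^\top A(x-y)\le\kappa r^2$.

### 2.1 Every cell has spare controls

Let $\mathcal E$ be the event that every cell contains at least $\rho$ times as many controls as treated units.

**Lemma 1.** $\mathbb P(\mathcal E^c)\le1/n$.

*Proof.* Fix a cell $Q$, and let $p=\mathbb P(X_1\in Q)\ge f_0r^d$. Set

$$
Y_i=\mathbf 1_Q(X_i)\big((1+\rho)Z_i-1\big).
$$

The cell violates the condition exactly when $\sum_iY_i>0$. We have $|Y_i|\le2$ and $\mathbb EY_i^2\le4p$. Also $\mathbb EY_i\le-\eta p$, since $(1+\rho)(\frac12-\eta)-1\le-\eta$. Using $\exp(y)\le1+y+y^2$ for $|y|\le1$, we get

$$
\mathbb P\Big(\sum_iY_i>0\Big)\le\big(\mathbb E\exp(\eta Y_1/8)\big)^n\le(1-\eta^2p/16)^n\le n^{-2}.
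$$

There are at most $n$ cells. ∎

On $\mathcal E$ we can match within cells, so

$$
W:=\min_\sigma c_A(\sigma)\le\kappa nr^2.\tag{2}
$$

For $\delta\ge0$, let $M_\delta$ be the set of matchings with $c_A(\sigma)\le W+\delta$.

### 2.2 A version of the optimal cost with bounded differences

Consider any list $u\in(\mathbb R^d\times\{0,1\})^n$ of labelled points. A *partial matching* is an injection from a subset of its treated units to its controls. Define

$$
F(u)=\min_{\text{partial matchings}}\Big\{\text{total cost of the pairs}+h\cdot\#\{\text{unmatched treated units}\}\Big\},
$$

where a pair of points $x,y$ costs $(x-y)^\top A(x-y)$. Write $U=(U_1,\dots,U_n)$ for the sample.

**Lemma 2.** *(a) Changing one entry of $u$ changes $F(u)$ by at most $2h$. (b) On $\mathcal E$, we have $F(U)=W$.*

*Proof.* (a) Suppose entry $i$ changes. Take an optimal partial matching for the old list, and delete the pair containing $i$ if there is one. What remains is a partial matching for the new list. Only $i$ and its former partner can incur a new penalty, so $F$ increases by at most $2h$. Exchanging the two lists gives the other direction.

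(b) It suffices to show that an optimal partial matching $\tau$ matches every treated unit. Suppose it leaves $i_0$ unmatched. For treated units $i,j$, write $i\to j$ if $j$ is matched and its control $\tau(j)$ lies in the cell of $i$. Let $R_m$ be the set of units reachable from $i_0$ in at most $m$ steps, so that $R_0=\{i_0\}$.

The cells containing members of $R_m$ hold at least $\rho|R_m|$ controls. If all these controls are used, their partners lie in $R_{m+1}$, and so $|R_{m+1}|\ge\rho|R_m|$. Since $|R_{m+1}|\le n$, this cannot happen for every $m\le\log_\rho n$. Hence there is a path of distinct units

$$
i_0\to i_1\to\dots\to i_m,\qquad m\le\log_\rho n,
$$

with an unused control in the cell of $i_m$.

Give that control to $i_m$, and give $\tau(i_{l+1})$ to $i_l$ for $0\le l<m$. The new pairs cost at most $(m+1)\kappa r^2<h$ in total. The discarded pairs had nonnegative cost, and one penalty $h$ is saved. This contradicts the optimality of $\tau$. ∎

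### 2.3 Displacements cancel within dyadic cubes

For a matching $\sigma$, define

$$
S_k(\sigma)=\sum_{Q\in\mathcal P_k}\Big\|\sum_{i\in T:\,X_i\in Q}D_i\Big\|_1 .
$$

The next lemma is the main step.

**Lemma 3.** *For every $k\ge0$ and every deterministic $\delta\ge0$,*

$$
\mathbb E\Big[\mathbf 1_{\mathcal E}\max_{\sigma\in M_\delta}S_k(\sigma)\Big]
\le C\Big(n^{3/4}h^{1/2}\,2^{kd/4}+\sqrt{n\delta}+nh\,2^k\Big).
$$

*Proof.* Let $V$ be the set of maps $v:\Omega\to\{-1,1\}^d$ that are constant on each cube of $\mathcal P_k$. Then $\log_2|V|=d\,2^{kd}$ and

$$
S_k(\sigma)=\max_{v\in V}\sum_{i\in T}v(X_i)^\top D_i .
$$

Fix a deterministic $t>0$. For $v\in V$, form the list $U^v$ by translating the treated points:

$$
U_i^v=\big(X_i-tZ_iA^{-1}v(X_i),\ Z_i\big).
$$

*Lack of cancellation lowers the cost.* Work on $\mathcal E$ and take $\sigma\in M_\delta$. The labels are unchanged, so $\sigma$ is also a matching for $U^v$, with displacements $D_i-tA^{-1}v(X_i)$. Expanding the square gives

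$$
F(U^v)\le c_A(\sigma)-2t\sum_{i\in T}v(X_i)^\top D_i+Cnt^2.
$$

By Lemma 2(b), $c_A(\sigma)\le F(U)+\delta$. Therefore

$$
2t\max_{\sigma\in M_\delta}S_k(\sigma)\le\max_{v\in V}|F(U)-F(U^v)|+\delta+Cnt^2\qquad\text{on }\mathcal E.\tag{3}
$$

*Translation barely changes the mean.* Fix $v\in V$. For $Q\in\mathcal P_k$, let $q_Q$ equal $q$ on $Q$ and zero on the rest of $\mathbb R^d$. Let $a_Q$ be the value of $tA^{-1}v$ on $Q$, so that $|a_Q|\le Ct$. The laws of $U_1$ and $U_1^v$ agree on $\{z=0\}$. On $\{z=1\}$ they have densities $\sum_Qq_Q$ and $\sum_Qq_Q(\cdot+a_Q)$, respectively. Moreover,

$$
\int_{\mathbb R^d}|q_Q(x+a_Q)-q_Q(x)|\,dx\le Ct\,2^{-k(d-1)}.
$$

Indeed, on $Q\cap(Q-a_Q)$ the integrand is at most $Ct$, because $q$ is Lipschitz. On the symmetric difference of these two cubes, which has volume at most $Ct\,2^{-k(d-1)}$, it is at most $\sup q$. Elsewhere it vanishes.

Summing over the $2^{kd}$ cubes shows that the two laws are within $Ct2^k$ in total variation. So we can couple copies of $U$ and $U^v$ to differ in at most $Cnt2^k$ entries on average. By Lemma 2(a),

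$$
|\mathbb EF(U)-\mathbb EF(U^v)|\le Chnt\,2^k.\tag{4}
$$

*Concentration.* By Lemma 2(a), changing one $U_i$ changes $F(U)$ and each $F(U^v)$ by at most $2h$. Apply (1) to these $|V|+1$ functions and use (4):

$$
\mathbb E\max_{v\in V}|F(U)-F(U^v)|\le Ch\sqrt{n2^{kd}}+Chnt\,2^k.
$$

Together with (3), this yields

$$
\mathbb E\Big[\mathbf 1_{\mathcal E}\max_{\sigma\in M_\delta}S_k(\sigma)\Big]
\le C\Big(\frac{h\sqrt{n2^{kd}}+\delta}{t}+nt+nh\,2^k\Big).
$$

Choose $t^2=\big(h\sqrt{n2^{kd}}+\delta\big)/n$. ∎

### 2.4 From cubes to smooth functions

Define

$$
I(\sigma)=\sup_{g\in\mathcal F_1}\Big|\sum_{i\in T}\big(g(X_i)-g(X_{\sigma(i)})\big)\Big|,
$$

so that $\sup_{g\in\mathcal F_L}|B_\sigma(g)|=L\,I(\sigma)/n_1$. For fixed labels and fixed $\sigma$, the quantity $I(\sigma)$ is Lipschitz in the points, hence measurable.

**Lemma 4.** *Every matching satisfies*

$$
I(\sigma)\le C\sum_{k=0}^K2^{-k}S_k(\sigma)+C\big(nr^2+c_A(\sigma)\big).
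$$

*Proof.* Let $g\in\mathcal F_1$. Let $G_k(x)$ be the value of $\nabla g$ at the centre of the cube of $\mathcal P_k$ containing $x$, and put $G_{-1}=0$. Since $|\nabla g-G_K|\le Cr$, Taylor's theorem gives

$$
\big|g(X_i)-g(X_{\sigma(i)})-G_K(X_i)^\top D_i\big|\le C\big(r|D_i|+|D_i|^2\big)\le C\big(r^2+D_i^\top AD_i\big).
$$

Now write $G_K=\sum_{k=0}^K(G_k-G_{k-1})$. The $k$th term is constant on each cube of $\mathcal P_k$ and has norm at most $C2^{-k}$. Hence

$$
\Big|\sum_{i\in T}G_K(X_i)^\top D_i\Big|\le C\sum_{k=0}^K2^{-k}S_k(\sigma).
$$

Sum the first bound over $i\in T$ and add the second. The constants do not depend on $g$. ∎

## 3. Proofs of the theorems

Insert Lemma 3 and (2) into Lemma 4, and use $r^2\le Ch$:

$$
\mathbb E\Big[\mathbf 1_{\mathcal E}\max_{\sigma\in M_\delta}I(\sigma)\Big]
\le C\Big(n^{3/4}h^{1/2}\sum_{k=0}^K2^{k(d/4-1)}+nh\log n+\sqrt{n\delta}+\delta\Big).\tag{5}
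$$

It remains to place $\hat\sigma$ in some $M_\delta$. Let $\varepsilon=\|\hat A-A\|_{\rm op}/\lambda_{\min}(A)=O_P(n^{-1/2})$. Every matching satisfies $|c_{\hat A}(\sigma)-c_A(\sigma)|\le\varepsilon c_A(\sigma)$. The event $\mathcal E\cap\{n_1\ge2,\ \varepsilon\le\frac12\}$ has probability tending to one, and on it

$$
(1-\varepsilon)c_A(\hat\sigma)\le c_{\hat A}(\hat\sigma)\le(1+\varepsilon)W+2n\xi_n .
$$

By (2), on the same event,

$$
c_A(\hat\sigma)-W\le4\varepsilon\kappa nr^2+4n\xi_n=O_P(\sqrt n\,r^2)+4n\xi_n.\tag{6}
$$

**Proof of Theorem 1.** For $d\le3$, the geometric sum in (5) is bounded, and $\sqrt n\,h\log n\to0$. In particular $\sqrt n\,r^2\to0$, so the right side of (6) is $o_P(1)$. Thus, for each fixed $\delta>0$, we have $\hat\sigma\in M_\delta$ with probability tending to one.

The right side of (5), divided by $\sqrt n$, is at most

$$
C\Big((\sqrt n\,h)^{1/2}+\sqrt n\,h\log n+\sqrt\delta+\delta/\sqrt n\Big)\longrightarrow C\sqrt\delta .
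$$

By Markov's inequality, for every $a>0$,

$$
\limsup_{n\to\infty}\mathbb P\big(I(\hat\sigma)>a\sqrt n\big)\le C\sqrt\delta/a.
$$

Letting $\delta\downarrow0$ gives $I(\hat\sigma)=o_P(\sqrt n)$. Since $n_1/n\to\int q>0$, the theorem follows. ∎

**Proof of Theorem 2.** Take $\delta=\sqrt n\,h$. Since $\xi_n=0$ and $r^2/h\to0$, (6) shows that $\hat\sigma\in M_\delta$ with probability tending to one.

If $d\le3$, the geometric sum in (5) is bounded. If $d\ge4$, each of its $K+1$ terms is at most $r^{1-d/4}\le rn^{1/4}\le Ch^{1/2}n^{1/4}$. In both cases, the right side of (5) is at most $C(n^{3/4}h^{1/2}+nh\log n)$. Markov's inequality gives

$$
\sup_{g\in\mathcal F_L}|B_{\hat\sigma}(g)|=O_P\big(n^{-1/4}h^{1/2}+h\log n\big).
$$

Substitute $h\asymp n^{-2/d}(\log n)^{1+2/d}$. The first term dominates for $d\le3$, and the second for $d\ge4$. ∎
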